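\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\def\diam{\diamondsuit}
\def\club{\clubsuit}
\def\res{\upharpoonright}
\def\name{\mathring}
\def\bb{\mathbb}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\dom{\mathsf{dom}}
\def\supp{\mathsf{supp}}
\def\cf{\mathsf{cf}}
\def\otp{\mathsf{otp}}
\def\Lim{\mathsf{Lim}}
\def\Inf{\mathsf{Inf}}
\def\Sup{\mathsf{Sup}}
\def\stick{\mathsf{Stick}}
\def\tfin{\mathsf{fin}}
\def\tst{\mathsf{st}}
\def\tup{\mathsf{up}}
\def\ld{\underline{d}}
\def\ud{\overline{d}}

\begin{document}

\title{On the implications between asymptotic club principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
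\maketitle

\begin{abstract}
We determine all implications between the stick principle and the density versions $\club^{\inf \geq a}$, $\club^{\sup \geq a}$ of the club principle. In particular, the hierarchy $\club^{\inf \geq a}$ can be cut off at any point below its top while $\club^{\sup \geq 1}$ fails and the continuum is arbitrarily large. Our results answer the three questions of Kumar and Shelah on these principles.
\end{abstract}

\section{Introduction}

A ladder system is a sequence $\bar{A} = \langle A_{\delta} : \delta \in \Lim(\omega_1) \rangle$ in which $A_{\delta}$ is a cofinal subset of $\delta$ of order type $\omega$. Ostaszewski's principle $\club$ \cite{Ost} asks for a ladder system such that every $X \in [\omega_1]^{\aleph_1}$ includes some $A_{\delta}$. If we only require that some $A_{\delta} \setminus X$ be finite, we get $\club^1$, which is strictly weaker \cite{DjSh}. Both imply the principle $\stick$ of \cite{BGKT}: Some family of $\aleph_1$ countably infinite sets has a member inside every $X \in [\omega_1]^{\aleph_1}$. \\

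Write $\ld(Z)$ and $\ud(Z)$ for the lower and upper limits of $|Z \cap n|/n$, where $Z \subseteq \omega$. If $\langle \alpha_n : n < \omega \rangle$ is the increasing enumeration of a set $A$, put $\ld_A(X) = \ld(\{n : \alpha_n \in X\})$ and define $\ud_A(X)$ likewise. Kumar and Shelah \cite{KS} introduced the following principles.

\begin{defn}
Let $a \in (0, 1]$. Each principle below asserts that there is a ladder system $\bar{A}$ such that the stated condition holds for every $X \in [\omega_1]^{\aleph_1}$.
\begin{itemize}
\item[(a)] $\club^{\inf \geq a}$: For some $\delta$, $\ld_{A_{\delta}}(X) \geq a$.
\item[(b)] $\club^{\sup \geq a}$: For some $\delta$, $\ud_{A_{\delta}}(X) \geq a$.
\item[(c)] $\club^{\sup > 1-}$: For every $\e > 0$, for some $\delta$, $\ud_{A_{\delta}}(X) \geq 1 - \e$.
\end{itemize}
Let $\Inf = \{a \in (0, 1] : \club^{\inf \geq a} \text{ holds}\}$ and $\Sup = \{a \in (0, 1] : \club^{\sup \geq a} \text{ holds}\}$.
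\end{defn}

So $\Inf \subseteq \Sup$ are initial segments of $(0, 1]$, possibly empty. We shall use two results from \cite{KS}.

\begin{fact}[{\cite[Theorems 1.2 and 1.4]{KS}}]
\label{ks}
(1) If CH holds and $\Inf \neq \emptyset$, then $\diam$ holds. (2) $\Sup$ is one of $\emptyset$, $(0, 1)$, $(0, 1]$.
\end{fact}

The main theorem of \cite{KS} (Theorem 1.3 there) states that $\club^{\inf \geq 1}$ does not imply $\club^1$ and that $\Inf$ can be any nonempty initial segment. Its models have continuum $\aleph_2$. A different model \cite[Theorem 8.2]{KS} satisfies $\club^{\sup > 1-} \wedge \neg \club^{\sup \geq 1}$. Question 8.9(3) of \cite{KS} asks whether $\club^{\inf \geq a} \wedge \neg \club^{\sup \geq 1}$ is consistent for $a \in (0, 1)$. Our main result, proved in Sections 2--5, strengthens their main theorem and gives a positive answer.

\begin{thm}
\label{main}
Assume $\diam$. Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_1} = \kappa$ and let $I$ be an initial segment of $(0, 1]$. Each of the following holds in some cofinality preserving extension in which $\Inf = I$, $2^{\aleph_0} = \kappa$ and $\club^1$ fails.
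\begin{itemize}
\item[(1)] $\Sup = (0, 1)$, provided that $1 \notin I$.
\item[(2)] $\Sup = (0, 1]$ and $\stick$.
\item[(3)] $\Sup = (0, 1]$ and $\neg \stick$.
\end{itemize}
\end{thm}

In an extension, $I$ stands for the interval with the same description. The other two questions of \cite{KS} turn out to be settled by implications. Question 8.9(2) asks whether, under CH, $\club^{\sup \geq 1}$ follows from $\club^{\sup \geq 0.5}$ or from $\club^{\sup > 1-}$. Since CH implies $\stick$, the next theorem shows that it follows from either. The proof is in Section \ref{sticksec}.

\begin{thm}
\label{stickthm}
If $\stick$ holds and $\Sup \neq \emptyset$, then $\club^{\sup \geq 1}$ holds.
\end{thm}

Question 8.9(1) asks whether $\club^{\sup \geq 0.5} \wedge \neg \club^{\sup > 1-}$ is consistent. In Section 6 we show that it is not.

\begin{thm}
\label{zfcthm}
For every $a \in (0, 1)$, $\club^{\sup \geq a}$ is equivalent to $\club^{\sup > 1-}$.
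\end{thm}

In Section 7 we deduce that there are no further implications.

\begin{thm}
\label{class}
Let $I, J$ be initial segments of $(0, 1]$.
\begin{itemize}
\item[(1)] $\Inf = I \wedge \Sup = J \wedge \neg \stick$ is consistent iff $I \subseteq J$ and $J \in \{\emptyset, (0, 1), (0, 1]\}$.
\item[(2)] $\Inf = I \wedge \Sup = J \wedge \stick$ is consistent iff $I \subseteq J$ and $J \in \{\emptyset, (0, 1]\}$.
\end{itemize}
Each consistent case is consistent with $\neg \club^1$.
\end{thm}

Several ingredients of the forcing come from earlier work. The support of our iteration is the one used by Fuchino, Shelah and Soukup \cite{FSS} and by D\v{z}amonja and Shelah \cite{DjSh}. From \cite{DjSh} we also take the use of conditions of order type $< \omega^{\omega}$ whose initial segments lie in prescribed countable models, and the pressing down argument that goes with it. The idea of joining $\omega$ conditions so that most of them enter the generic filter is from \cite{KS}. What we add is the use of diffuse submeasures, a normal form for uncountable sets of conditions in the iteration, and a way to keep the losses of density at different coordinates from accumulating. \\

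\textbf{On notation}: $\Lim(\omega_1)$ is the set of countable limit ordinals, and $\delta$ always ranges over it. The $n$th member of $A_{\delta}$ is $\alpha_{\delta, n}$. For sets of ordinals, $x < y$ means that all members of $x$ are below all members of $y$. A progression is an infinite arithmetic progression in $\omega$. Forcing notions are preorders, and $p \leq q$ means that $q$ is the stronger condition.

\subsection{Stick and $\club^{\sup}$}
\label{sticksec}

Proof of Theorem \ref{stickthm}: By Fact \ref{ks}(2), fix a witness $\bar{A}$ for $\club^{\sup \geq 3/4}$. Let $\langle E_{\xi} : \xi < \omega_1 \rangle$ list a witness for $\stick$, each member appearing uncountably often. If $E_{\alpha_{\delta, n+1}}$ is contained in the interval $(\alpha_{\delta, n}, \alpha_{\delta, n+1})$, let $C_{\delta, n}$ consist of its first $n!$ members. Otherwise let $C_{\delta, n} = \emptyset$. Put $C_{\delta} = \bigcup_n C_{\delta, n}$ if this set is infinite and $C_{\delta} = A_{\delta}$ if not. Then $\bar{C}$ is a ladder system. \\

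Given $X \in [\omega_1]^{\aleph_1}$, recursively choose $y_i < \omega_1$ for $i < \omega_1$ so that $\{y_j : j < i\} < E_{y_i} \subseteq X \cap y_i$. Let $Y = \{y_i : i < \omega_1\}$ and take $\delta$ with $\ud_{A_{\delta}}(Y) \geq 3/4$. For infinitely many $n$, both $\alpha_{\delta, n}$ and $\alpha_{\delta, n+1}$ are in $Y$. For these $n$, $C_{\delta, n}$ is a subset of $X$ of size $n!$. As $\sum_{j < n} j!/n! \to 0$, we get $\ud_{C_{\delta}}(X) = 1$. \qed

\section{Submeasures}

By a submeasure we mean a monotone subadditive function $\vp : \mathcal{P}(\omega_1) \to [0, \infty]$ such that $\vp(\emptyset) = 0$ and $\vp(Y) = \sup \{\vp(H) : H \subseteq Y \text{ finite}\}$ for all $Y$. Submeasures are closed under suprema, finite sums, positive multiples and the operation $\vp \mapsto \min(1, \vp)$. Let $\vp \res Y$ be the submeasure $Z \mapsto \vp(Z \cap Y)$ and let $K(\vp) = \{\xi : \vp(\{\xi\}) > 0\}$. Note that $\vp = \vp \res K(\vp)$. The unit point mass at $\xi$ is denoted by $\mu_{\xi}$.

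\begin{defn}
For $k < \omega$, a submeasure $\vp$ is $k$-diffuse if for every integer $j \geq 2$ and every $U \subseteq \omega_1$ of order type $\leq \omega$, there is $Y \subseteq U$ such that $\vp(Y) \leq 1/j$ and $Y$ meets every set of $j^k$ consecutive members of $U$.
\end{defn}

We shall use four kinds of forcings, indexed by tasks. A task is either a number $b \in (0, 1]$ or one of the symbols $\tfin$, $\tst$, $\tup$. They are aimed at $\club^{\inf \geq b}$, $\club^1$, $\stick$ and $\club^{\sup \geq 1}$ respectively. Throughout Sections 2 and 3, fix a task $\tau$ and a ladder system $\bar{B}$.

\begin{defn}
$\Phi = \Phi_{\tau, \bar{B}}$ is the set of submeasures $\vp$ that satisfy the relevant clause below.
\begin{itemize}
\item[(a)] $\tau \in (0, 1]$: For every $\delta$, $\ld_{B_{\delta}}(K(\vp)) < \tau$.
\item[(b)] $\tau = \tfin$: For every $\delta$, $B_{\delta} \setminus K(\vp)$ is infinite.
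\item[(c)] $\tau = \tst$: For every $\e > 0$, $\{\xi : \vp(\{\xi\}) \geq \e\}$ is finite.
\item[(d)] $\tau = \tup$: For some $k$, $\vp$ is $k$-diffuse.
\end{itemize}
\end{defn}

\begin{claim}
\label{closure}
$\Phi$ contains $0$ and every $\mu_{\xi}$. Moreover, the following hold for $\vp \in \Phi$.
\begin{itemize}
\item[(1)] If $\psi$ is a submeasure and $\psi \leq L \vp$ for some integer $L \geq 1$, then $\psi \in \Phi$.
\item[(2)] If $\psi \in \Phi$ and either $K(\vp) < K(\psi)$ or $\tau \in \{\tst, \tup\}$, then $\max(\vp, \psi) \in \Phi$.
\end{itemize}
\end{claim}

Proof of Claim \ref{closure}: The case $\tau = \tst$ is clear. So are the cases $\tau \in (0, 1]$ and $\tau = \tfin$, once we note that if $K(\vp) < K(\psi)$, then each $B_{\delta}$ has finite intersection with one of these two sets. \\

Let $\tau = \tup$. The submeasure $0$ is $0$-diffuse and $\mu_{\xi}$ is $1$-diffuse. Suppose $\vp$ is $k$-diffuse. For (1), apply the definition with $j^L \geq Lj$ in place of $j$ to see that $\psi$ is $Lk$-diffuse. For (2), let $\psi$ be $k'$-diffuse. Given $j$ and $U$, choose $Y \subseteq U$ for $\vp$ and then $Y' \subseteq Y$ for $\psi$. Any $j^{k + k'}$ consecutive members of $U$ include $j^{k'}$ consecutive members of $Y$, and hence a member of $Y'$. So $\max(\vp, \psi)$ is $(k + k')$-diffuse. \qed \\

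When we iterate, we will need to refer to conditions by labels from the ground model.

\begin{defn}
A code is a tuple $c = (\eta(c), \zeta(c), k(c), n(c))$ where $\eta(c) < \zeta(c) < \omega_1$ and $k(c), n(c) < \omega$. A track at $\delta$ is a sequence $\langle c_n : n < \omega \rangle$ of codes such that $k(c_n)$ is constant, $\zeta(c_n) \leq \eta(c_{n+1})$ and $\sup_n \eta(c_n) = \delta$. A term is a pair $(c, c')$ of codes with $\zeta(c) \leq \eta(c')$. Its head is $c$. It splits at $\delta$ if $\zeta(c) < \delta \leq \eta(c')$.
\end{defn}

Fix also, for each $\delta$, a finite set $\mathcal{T}_{\delta}$ of tracks at $\delta$, and a large regular cardinal $\chi$. The forcing will depend on an increasing sequence $\langle M_{\zeta} : \zeta < \omega_1 \rangle$ of countable elementary submodels of $H(\chi)$, chosen below. Call $Y \subseteq \omega_1$ tame if $Y \cap \zeta \in M_{\zeta}$ for all $\zeta < \omega_1$. Call a submeasure $\vp$ tame if $\vp \res \zeta \in M_{\zeta}$ for all $\zeta < \omega_1$.

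\begin{defn}
\label{Q}
$\bb{Q} = \bb{Q}_{\tau, \bar{B}}$ consists of the pairs $t = (N_t, \vp_t)$ such that
\begin{itemize}
\item[(i)] $N_t \subseteq \omega_1$ and $\vp_t \in \Phi$ are tame,
\item[(ii)] $\vp_t(N_t) = 0$ and
\item[(iii)] $\supp(t) = N_t \cup K(\vp_t)$ has order type $< \omega^{\omega}$ (ordinal exponentiation).
\end{itemize}
Put $t \leq u$ iff $N_t \subseteq N_u$ and for every $Z \subseteq \omega_1$, $\vp_u(Z) < 1$ implies $\vp_t(Z) < 1$. We say that $t$ has rank $\leq k$ if $\otp(\supp(t)) < \omega^k$ and, in case $\tau = \tup$, $\vp_t$ is $k$-diffuse.
\end{defn}

The conditions with support contained in $\zeta$ form a subset of $M_{\zeta}$ which depends only on $\langle M_{\xi} : \xi \leq \zeta \rangle$. So we can choose the models, together with a map $e$ from codes to conditions, by the following recursion on $\zeta$.
\begin{itemize}
\item[(A)] Choose $M_{\zeta} \supseteq \{\zeta\} \cup \bigcup_{\xi < \zeta} M_{\xi}$. If $\zeta$ is a limit, require also that $B_{\zeta}, \mathcal{T}_{\zeta} \in M_{\zeta}$ and that $\langle e(c_n) : n < \omega \rangle \in M_{\zeta}$ for every $\langle c_n : n < \omega \rangle \in \mathcal{T}_{\zeta}$.
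\item[(B)] For $\eta < \zeta$ and $k < \omega$, let $\langle e(\eta, \zeta, k, n) : n < \omega \rangle$ list, with repetitions allowed, all conditions of rank $\leq k$ whose support is contained in $[\eta, \zeta)$. The trivial condition $(\emptyset, 0)$ is one of them.
\end{itemize}

The tame sets form a Boolean algebra. It contains all finite sets, all countable ordinals, and every subset of $B_{\delta}$ that lies in $M_{\delta}$. The tame submeasures include the point masses and are closed under finite maxima, positive integer multiples and restrictions to tame sets. Recall also that a finite union of sets of order type $< \omega^{\omega}$ has order type $< \omega^{\omega}$.

\begin{claim}
\label{basic}
Let $t, u \in \bb{Q}$.
\begin{itemize}
\item[(1)] If $\supp(t) < \supp(u)$, then $t \vee u = (N_t \cup N_u, \max(\vp_t, \vp_u))$ is a least upper bound of $t$ and $u$ in $\bb{Q}$.
\item[(2)] For a term $x = (c, c')$, put $e(x) = e(c) \vee e(c')$. Then $t = e(x)$ for some term $x$. If $\supp(t) \cap \delta$ is bounded in $\delta$, then $t \leq e(x)$ for some term $x$ that splits at $\delta$.
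\item[(3)] If $Y$ is tame, $\otp(Y) \leq \omega$ and $\vp_t(Y) \leq 1/2$, then $Y \subseteq N_{t'}$ for some $t' \geq t$.
\end{itemize}
\end{claim}

Proof of Claim \ref{basic}: The pair in (1) and the pairs defined below are conditions, by Claim \ref{closure} and the preceding remarks. This gives (1). Every condition has finite rank and bounded support, so it is $e(x)$ for a term $x$ whose second code names the trivial condition. For the rest of (2), let
$$t^- = (N_t \cap \delta, 2 \vp_t \res \delta), \qquad t^+ = (N_t \setminus \delta, 2 \vp_t \res (\omega_1 \setminus \delta)).$$
By subadditivity, $t \leq t^- \vee t^+$, and we can choose codes for $t^-$ and $t^+$ that form a term splitting at $\delta$. For (3), let $t' = (N_t \cup Y, 2 \vp_t \res (\omega_1 \setminus Y))$. If $\vp_{t'}(Z) < 1$, then $\vp_t(Z) \leq \vp_t(Y) + \vp_t(Z \setminus Y) < 1$. \qed

\begin{lem}
\label{kill}
Let $\name{X} = \{\xi : (\exists t \in G_{\bb{Q}})(\vp_t(\{\xi\}) \geq 1)\}$. Then $\bb{Q}$ forces that $\name{X}$ is unbounded in $\omega_1^V$ and that the following hold.
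\begin{itemize}
\item[(a)] If $\tau \in (0, 1]$, then $\ld_{B_{\delta}}(\name{X}) < \tau$ for every $\delta$.
\item[(b)] If $\tau = \tfin$, then $B_{\delta} \setminus \name{X}$ is infinite for every $\delta$.
\item[(c)] If $\tau = \tst$, then $\name{X}$ has no infinite subset in $V$.
\item[(d)] If $\tau = \tup$, then $\ud_{B_{\delta}}(\name{X}) < 1$ for every $\delta$.
\end{itemize}
\end{lem}

Proof of Lemma \ref{kill}: Let $t \in \bb{Q}$. For $\xi$ above $\supp(t)$, the condition $t \vee (\emptyset, \mu_{\xi})$ forces $\xi \in \name{X}$. Also, $t \Vdash N_t \cap \name{X} = \emptyset$. Indeed, if $\xi \in N_t$ and $v \geq t, u$, then $\vp_v(\{\xi\}) = 0$ and so $\vp_u(\{\xi\}) < 1$. Each clause now follows by applying Claim \ref{basic}(3) to a suitable $Y$. \\

For (a) and (b), take $Y = B_{\delta} \setminus K(\vp_t) \in M_{\delta}$. The resulting condition forces $\name{X} \cap B_{\delta} \subseteq K(\vp_t)$. For (c), take $Y = \{\xi\}$, where $\xi$ belongs to the given infinite set and $\vp_t(\{\xi\}) \leq 1/2$. For (d), let $\vp_t$ be $k$-diffuse, and take $Y \subseteq B_{\delta}$ with $\vp_t(Y) \leq 1/2$ that meets any $2^k$ consecutive members of $B_{\delta}$. By elementarity we can take $Y \in M_{\delta}$. The resulting condition forces $\ud_{B_{\delta}}(\name{X}) \leq 1 - 2^{-k}$. \qed

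\section{Countable joins}

Given a track in $\mathcal{T}_{\delta}$, we look for a condition that puts most of the conditions along the track into the generic filter. When $\tau \in (0, 1]$, we may have to give up a proportion of about $1 - \tau$ of them. In the iteration this happens at finitely many coordinates at once, with no bound on their number, so the losses must not add up. The same issue arises for the product in \cite[Section 6]{KS}, where it is not discussed. We handle it by assigning to each coordinate its own scales. \\

Let $m_0 = 1$, $m_{k+1} = 2^{m_k}$ and $J_k = [m_k, m_{k+1})$.

\begin{defn}
For $\rho \in (0, 1)$ and $T \subseteq \omega$, a set $D \subseteq \omega$ is $(\rho, T)$-small if either $\ud(D) = 0$, or $\ud(D) \leq \rho$ and $D \subseteq \bigcup_{k \in T} J_k$.
\end{defn}

\begin{lem}
\label{union}
For $j < l < \omega$, let $T_{j, l} = \{k : k \equiv 2j \pmod{2l}\}$ and let $D_j$ be $(\rho, T_{j, l})$-small. Then $D = \bigcup_{j < l} D_j$ satisfies $\ud(D) \leq \rho$ and $\ld(D) = 0$.
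\end{lem}

Proof of Lemma \ref{union}: We may discard those $D_j$ that have density zero. Then $D \cap J_k = \emptyset$ for odd $k$, which gives $\ld(D) = 0$. If $k \geq 1$ and $m \in J_k$, then at most one $D_j$ meets $J_{k-1} \cup J_k$, and $m_{k-1} \leq \log_2 m$. So $|D \cap m| \leq \log_2 m + \max_j |D_j \cap m|$. \qed \\

In the next lemma it is essential that the weights are integers.

\begin{lem}
\label{dip}
Suppose $w : \omega \to \omega$ has infinite sum, $\rho \in (0, 1)$ is rational and $T \subseteq \omega$ is infinite. Put $W(m) = \sum_{i < m} w(i)$. Then there is a $(\rho, T)$-small set $D$ such that
$$\limsup_m \frac{1}{W(m)} \sum_{i \in D \cap m} w(i) \geq \rho.$$
\end{lem}

Proof of Lemma \ref{dip}: Let $P = \{i : w(i) > 0\}$. For $j \geq 1$, call a nonempty interval $[n, n')$ $j$-cheap if $|P \cap [n, n')| \leq n/j$ and $W(n') \geq j W(n)$. \\

First suppose that for every $j$ there are $j$-cheap intervals with arbitrarily large left endpoint. Put $n'_0 = 1$ and choose $j$-cheap intervals $[n_j, n'_j)$ with $n_j \geq j n'_{j-1}$. Let $D = P \cap \bigcup_{j \geq 1} [n_j, n'_j)$. If $n_j \leq m < n_{j+1}$, then $|D \cap m| \leq n'_{j-1} + n_j/j \leq 2m/j$. So $\ud(D) = 0$. The weight of $D \cap n'_j$ is at least $(1 - 1/j) W(n'_j)$, so $D$ is as required. \\

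Otherwise, fix $j$ and $n_{\star} \geq j$ such that $W(n_{\star}) > 0$ and no $j$-cheap interval starts at any $n \geq n_{\star}$. Let $n \geq n_{\star}$. An interval $[n, n')$ that contains exactly $j W(n)$ members of $P$ satisfies $W(n') \geq j W(n)$. Since it is not $j$-cheap, $W(n) > n/j^2$. The interval $[n, n + \lfloor n/j \rfloor)$ is not $j$-cheap either, so $W(n + \lfloor n/j \rfloor) < j W(n)$. Applying this $2j$ times gives $W(2n) \leq j^{2j} W(n)$. Thus $W$ grows at least linearly and at most polynomially, and therefore
$$\lim_k \frac{W(m_k)}{W(m_{k+1})} = 0.$$

Write $\rho = r/s$. For each $k \in T$, divide $J_k$ into its $s$ residue classes modulo $s$ and select $r$ classes of largest weight. Let $D$ be the union of all selected classes. For $k \in T$, the weight of $D \cap J_k$ is at least $\rho (W(m_{k+1}) - W(m_k))$, which gives the required upper limit. For every $k$ and $m \in J_k$ we have $|D \cap m| \leq \rho m + r(k+1)$. So $\ud(D) \leq \rho$. \qed

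\begin{lem}
\label{join}
Let $\langle c_n : n < \omega \rangle \in \mathcal{T}_{\delta}$ and $\name{D} = \{n : e(c_n) \notin G_{\bb{Q}}\}$. In each case below, there is $t \in \bb{Q}$ with $\supp(t) \subseteq [\eta(c_0), \delta)$ and the stated property.
\begin{itemize}
\item[(1)] $\tau \in (0, 1]$, $\rho \in (1 - \tau, 1)$ is rational and $T$ is a progression: $t$ forces that $\name{D}$ is $(\rho, T)$-small.
\item[(2)] $\tau \in \{\tfin, \tst\}$: $t \Vdash \ud(\name{D}) = 0$.
\item[(3)] $\tau = \tup$ and $1 \leq L < \omega$: $t \Vdash \ud(\name{D}) \leq 1/L$.
\item[(4)] $\tau \in (0, 1] \cup \{\tfin\}$ and $Z$ is a progression: For some progression $Z' \subseteq Z$, $t \Vdash Z' \cap \name{D} = \emptyset$.
\end{itemize}
\end{lem}

Proof of Lemma \ref{join}: Write $e(c_n) = t_n = (N_n, \vp_n)$, $\eta_n = \eta(c_n)$ and $k = k(c_n)$. Then $\supp(t_n) \subseteq [\eta_n, \eta_{n+1})$, and $\bigcup_n \supp(t_n)$ has order type at most $\omega^k$. The sequences $\langle t_n : n < \omega \rangle$ and $\langle \eta_n : n < \omega \rangle$ belong to $M_{\delta}$. \\

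\textbf{Case 1}: $\tau \in (0, 1] \cup \{\tfin\}$. For infinite $Z \subseteq \omega$ in $M_{\delta}$, let
$$t_Z = \Big( \bigcup_{n \in Z} N_n, \ \sup_{n \in Z} \vp_n \Big), \qquad K_Z = \bigcup_{n \in Z} K(\vp_n).$$
Both components of $t_Z$ are tame, because they lie in $M_{\delta}$ and only finitely many $t_n$ contribute below any $\zeta < \delta$. If $\delta' \neq \delta$, then $B_{\delta'}$ meets only finitely many $K(\vp_n)$, so by Claim \ref{closure}(2), $K_Z$ meets the requirement in the definition of $\Phi$ at $\delta'$. Hence, if $K_Z$ meets this requirement at $\delta$, then $t_Z$ is a condition. It then extends $t_n$ for all $n \in Z$. \\

Let $w(n) = |B_{\delta} \cap [\eta_n, \eta_{n+1})|$. For (1), take $D$ as in Lemma \ref{dip}. Since $w, \rho, T \in M_{\delta}$, we can take $D \in M_{\delta}$. Considering the initial segments $B_{\delta} \cap \eta_m$, we get $\ld_{B_{\delta}}(K_{\omega \setminus D}) \leq 1 - \rho < \tau$. So $t_{\omega \setminus D}$ is a condition, and it forces $\name{D} \subseteq D$. For (2) with $\tau = \tfin$, use $t_{\omega \setminus D}$ where $D \in M_{\delta}$ is an infinite subset of $\{n : w(n) > 0\}$ of density zero. For (4), divide $Z$ into $L$ progressions, where $L > 1/\tau$ if $\tau \in (0, 1]$ and $L = 2$ if $\tau = \tfin$. The corresponding sets $K_{Z'}$ are pairwise disjoint, so one of them satisfies $\ld_{B_{\delta}}(K_{Z'}) \leq 1/L$. Use $t_{Z'}$. \\

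\textbf{Case 2}: $\tau \in \{\tst, \tup\}$. Let $h(m) = \sqrt{m}$ if $\tau = \tst$ and $h(m) = m/L$ if $\tau = \tup$. Define
$$\psi(Y) = \sup_{m \geq 1} \frac{1}{h(m)} \sum_{n < m} \min(1, \vp_n(Y)), \qquad t = \Big( \bigcup_n N_n, \ \psi \Big).$$
Then $K(\psi) = \bigcup_n K(\vp_n)$, and both components of $t$ are tame for the same reason as in Case 1. To see that $t \in \bb{Q}$, it remains to check that $\psi \in \Phi$. For $\tau = \tst$, this holds because $\psi(\{\xi\}) = \min(1, \vp_n(\{\xi\}))/\sqrt{n+1}$ for $\xi \in K(\vp_n)$. \\

For $\tau = \tup$, we show that $\psi/L$ is $(2k+2)$-diffuse, which suffices by Claim \ref{closure}(1). Fix $j \geq 2$ and $U$ of order type $\leq \omega$. Let $U_n = U \cap [\eta_n, \eta_{n+1})$. Since $\vp_n$ is $k$-diffuse, there is $Y_n \subseteq U_n$ with $\vp_n(Y_n) \leq 1/(2j)$ that meets any $(2j)^k$ consecutive members of $U_n$. Let $R$ consist of the $2j$th, $4j$th, $6j$th, \dots\ members of $\{n : U_n \neq \emptyset\}$, counting from one. So $|R \cap m| \leq m/(2j)$ for all $m$. Put
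$$Y = (U \setminus [\eta_0, \delta)) \cup \bigcup_n Y_n \cup \bigcup_{n \in R} U_n.$$
Then $\sum_{n < m} \min(1, \vp_n(Y)) \leq m/(2j) + |R \cap m| \leq m/j$, so $\psi(Y)/L \leq 1/j$. A set of consecutive members of $U$ that avoids $Y$ lies in $[\eta_0, \delta)$ and meets fewer than $2j$ of the sets $U_n$, each in fewer than $(2j)^k$ points. Its size is therefore less than $(2j)^{k+1} \leq j^{2k+2}$. \\

We finish by showing that $t \Vdash |\name{D} \cap m| < h(m)$ for every $m \geq 1$. Let $u \geq t$. As $\vp_u(N_u) = 0$, we have $\psi(N_u) < 1$. So $S = \{n < m : \vp_n(N_u) < 1\}$ satisfies $|m \setminus S| < h(m)$. Choose an integer $L' \geq 1$ such that $\vp_n(N_u) + 1/L' \leq 1$ for all $n \in S$. Let $\vp$ be the maximum of $\vp_u$ and the submeasures $L' \vp_n \res (\omega_1 \setminus N_u)$ for $n \in S$. By Claim \ref{closure}, $v = (N_u, \vp)$ is a condition, and $v \geq u$. If $n \in S$, then $N_n \subseteq N_u$, and $\vp(Y) < 1$ implies
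$$\vp_n(Y) \leq \vp_n(N_u) + \vp_n(Y \setminus N_u) < \vp_n(N_u) + 1/L' \leq 1.$$
So $v \geq t_n$ for every $n \in S$. \qed

\section{Iterations}

Fix $\langle \mathcal{T}_{\delta} : \delta \in \Lim(\omega_1) \rangle$ in the ground model $V$.

\begin{defn}
\label{iter}
We define $\bb{P}_{\alpha}$ by recursion on $\alpha$. Suppose that for each $\gamma < \alpha$, $\bb{P}_{\gamma}$ preserves $\omega_1$ and we are given a task $\tau_{\gamma} \in V$ and a $\bb{P}_{\gamma}$-name $\bar{B}^{\gamma}$ for a ladder system. Let $\name{\bb{Q}}_{\gamma}$ and $\name{e}_{\gamma}$ be $\bb{P}_{\gamma}$-names for the forcing $\bb{Q}_{\tau_{\gamma}, \bar{B}^{\gamma}}$ and the map $e$, constructed as in Section 2 inside $V^{\bb{P}_{\gamma}}$. Then $\bb{P}_{\alpha}$ is the set of countable partial functions from $\alpha$ to the set of terms, and $p \leq q$ iff
\begin{itemize}
\item[(a)] $\dom(p) \subseteq \dom(q)$,
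\item[(b)] $\Delta(p, q) = \{\gamma \in \dom(p) : p(\gamma) \neq q(\gamma)\}$ is finite and
\item[(c)] for every $\gamma \in \Delta(p, q)$, $q \res \gamma \Vdash_{\bb{P}_{\gamma}} \name{e}_{\gamma}(p(\gamma)) \leq \name{e}_{\gamma}(q(\gamma))$.
\end{itemize}
\end{defn}

Lemma \ref{cardinals} will show that $\bb{P}_{\alpha}$ preserves $\omega_1$, so the recursion can always be continued. \\

Note that $p \subseteq q$ implies $p \leq q$, and that the union of a countable $\subseteq$-chain of conditions is a condition. If $\gamma < \alpha$ and $p \res \gamma \leq s \in \bb{P}_{\gamma}$, then $s \cup p \res [\gamma, \alpha)$ extends $p$ and $s$. So $\bb{P}_{\gamma}$ is a complete subforcing of $\bb{P}_{\alpha}$. By Claim \ref{basic}(2), given a $\bb{P}_{\gamma}$-name $\name{t}$ for a member of $\name{\bb{Q}}_{\gamma}$, densely many conditions in $\bb{P}_{\gamma}$ force $\name{t} = \name{e}_{\gamma}(x)$ for a specific term $x$. It follows that if $G$ is $\bb{P}_{\alpha}$-generic and $G_{\gamma} = G \cap \bb{P}_{\gamma}$, then $\{e_{\gamma}(p(\gamma)) : p \in G, \gamma \in \dom(p)\}$ generates a $\bb{Q}_{\gamma}$-generic filter $G(\gamma)$ over $V[G_{\gamma}]$.

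\begin{claim}
\label{amalg}
Suppose $F \subseteq \alpha$ is finite, $r \in \bb{P}_{\alpha}$, $F \cap \dom(r) = \emptyset$ and for $\gamma \in F$, $\name{t}_{\gamma}$ is a $\bb{P}_{\gamma}$-name for a member of $\name{\bb{Q}}_{\gamma}$. Then some $q \geq r$ forces the following.
\begin{itemize}
\item[(a)] $\name{t}_{\gamma} \in G(\gamma)$ for every $\gamma \in F$.
\item[(b)] If $p \in \bb{P}_{\alpha}$, $F \subseteq \dom(p)$, $p \res (\alpha \setminus F) \subseteq r$ and $\name{e}_{\gamma}(p(\gamma)) \in G(\gamma)$ for all $\gamma \in F$, then $p \in G$.
\end{itemize}
\end{claim}

Proof of Claim \ref{amalg}: Start with $r$ and go through $F$ in increasing order. At $\gamma$, extend the part of the current condition below $\gamma$ to force $\name{t}_{\gamma} = \name{e}_{\gamma}(x)$ for some term $x$, and add the pair $(\gamma, x)$. The final condition $q$ forces (a). Given $G \ni q$ and $p$ as in (b), there is $s \in G$ extending $q$ such that $s \res \gamma \Vdash \name{e}_{\gamma}(p(\gamma)) \leq \name{e}_{\gamma}(s(\gamma))$ for all $\gamma \in F$. Since $s \geq r$, we have $s \geq p$. \qed \\

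The following normal form takes the place of the $\Delta$-system lemma.

\begin{lem}
\label{delta}
Let $p \in \bb{P}_{\alpha}$ and let $\langle \mathcal{D}_i : i < \omega_1 \rangle$ be a $\subseteq$-decreasing sequence of dense open subsets of $\{q \in \bb{P}_{\alpha} : q \geq p\}$. Then there are a finite $F \subseteq \alpha$, codes $h(\gamma)$ for $\gamma \in F$, and conditions $p_i \in \mathcal{D}_i$ for $i < \omega_1$ such that
\begin{itemize}
\item[(a)] $\langle p_i \res (\alpha \setminus F) : i < \omega_1 \rangle$ is $\subseteq$-increasing and
\item[(b)] for $\gamma \in F$, $p_i(\gamma) = (h(\gamma), c^{\gamma}_i)$ for some code $c^{\gamma}_i$ with $\eta(c^{\gamma}_i) \geq i$.
\end{itemize}
\end{lem}

Proof of Lemma \ref{delta}: A root is a function $h$ from a finite subset of $\alpha$ to the set of codes. For $r \in \bb{P}_{\alpha}$ and $i < \omega_1$, say that $h$ is available at $(r, i)$ if there is $q \in \mathcal{D}_i$ such that $r \res (\alpha \setminus \dom(h)) \subseteq q$ and for each $\gamma \in \dom(h)$, $q(\gamma) = (h(\gamma), c)$ for some $c$ with $\eta(c) \geq i$. If $h$ is unavailable at $(r, i)$, then it is unavailable at $(r', i')$ whenever $r' \supseteq r$ and $i' \geq i$. \\

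It is enough to find $h$ and $r_{\star}$ such that $h$ is available at $(r, i)$ for all $r \supseteq r_{\star}$ and all $i$. For then we put $F = \dom(h)$ and recursively let $p_i$ witness availability at $(r_{\star} \cup \bigcup_{j < i} p_j \res (\alpha \setminus F), i)$. \\

Assume that there are no such $h$ and $r_{\star}$. We build a continuous $\subseteq$-increasing sequence $\langle r_i : i < \omega_1 \rangle$ with $r_0 = p$. Given $r_i$, let $H_i$ be the countable set of roots $h$ such that $\dom(h) \subseteq \dom(r_i)$ and $\zeta(h(\gamma)) < i$ for all $\gamma \in \dom(h)$. In countably many steps, find $r_{i+1} \supseteq r_i$ and $g(i) < \omega_1$ such that no member of $H_i$ is available at $(r_{i+1}, g(i))$. Let $E$ be the club of limit ordinals closed under $g$. As $H_{\delta} = \bigcup_{i < \delta} H_i$, we have
\begin{itemize}
\item[$(\star)$] If $\delta \in E$, then no member of $H_{\delta}$ is available at $(r_{\delta}, \delta)$.
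\end{itemize}

For $\beta \leq \alpha$, call $q$ $(\beta, \delta)$-good if $q \in \mathcal{D}_{\delta}$, $q \geq r_{\delta}$ and $q(\gamma)$ splits at $\delta$ for every $\gamma \in \Delta(r_{\delta}, q) \setminus \beta$. By density, there is an $(\alpha, \delta)$-good condition for every $\delta$. Let $\beta$ be least such that for all sufficiently large $\delta$ there is a $(\beta, \delta)$-good condition $q_{\delta}$. Let $F_{\delta} = \Delta(r_{\delta}, q_{\delta})$, and let $h_{\delta} \in H_{\delta}$ send each $\gamma \in F_{\delta} \setminus \beta$ to the head of $q_{\delta}(\gamma)$. For some $i < \delta$, $F_{\delta} \subseteq \dom(r_i)$ and $h_{\delta} \in H_i$. So by Fodor's lemma, $(F_{\delta}, h_{\delta})$ has a constant value $(F, h)$ on a stationary $S \subseteq E$. If $F \cap \beta = \emptyset$, then $q_{\delta}$ contradicts $(\star)$ for $\delta \in S$. So $\gamma = \max(F \cap \beta)$ exists. We will contradict the minimality of $\beta$ by finding $(\gamma, \delta)$-good conditions for all large $\delta$. \\

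Call $\delta$ exceptional if for every $i \in S \setminus \delta$, $q_i \res \gamma$ forces that $\supp(\name{e}_{\gamma}(q_i(\gamma))) \cap \delta$ is unbounded in $\delta$. Only countably many $\delta$ are exceptional. Otherwise, take $i \in S$ above the first $\omega^{\omega}$ of them. Then $q_i \res \gamma$ forces that this support has order type at least $\omega^{\omega}$, contrary to Definition \ref{Q}(iii). \\

Let $\delta \geq \min(S)$ be non-exceptional. By Claim \ref{basic}(2), there are $i \in S \setminus \delta$, $s \geq q_i \res \gamma$ in $\bb{P}_{\gamma}$ and a term $x$ splitting at $\delta$ such that $s \Vdash \name{e}_{\gamma}(q_i(\gamma)) \leq \name{e}_{\gamma}(x)$. Put
$$q = s \cup \{(\gamma, x)\} \cup q_i \res (\gamma, \alpha).$$
Then $q \geq q_i \geq r_i \supseteq r_{\delta}$ and $q \in \mathcal{D}_i \subseteq \mathcal{D}_{\delta}$. Suppose $\gamma' \in \Delta(r_{\delta}, q)$ and $\gamma' > \gamma$. Then $\gamma' \in \Delta(r_i, q_i) = F$, so $\gamma' \geq \beta$. Hence $q(\gamma') = (h(\gamma'), c)$ where $\zeta(h(\gamma')) < \min(S) \leq \delta \leq i \leq \eta(c)$. So $q(\gamma')$ splits at $\delta$, and $q$ is $(\gamma, \delta)$-good. \qed

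\begin{lem}
\label{cardinals}
$\bb{P}_{\alpha}$ preserves $\omega_1$. If CH holds in $V$, then $\bb{P}_{\alpha}$ has the $\aleph_2$-c.c., so it preserves all cofinalities.
\end{lem}

Proof of Lemma \ref{cardinals}: Suppose $p$ forces that $\name{f} : \omega \to \omega_1^V$ is cofinal. Let $\mathcal{D}_i$ be the set of $q \geq p$ that force $\name{f}(n) = \xi$ for some $n$ and some $\xi \geq i$. Apply Lemma \ref{delta}, and let $p_i \Vdash \name{f}(n_i) = \xi_i$ where $\xi_i \geq i$. Choose $i < j$ such that $n_i = n_j$, $\xi_i < j$ and $\zeta(c^{\gamma}_i) \leq j$ for all $\gamma \in F$. Apply Claim \ref{amalg} to $r = p_j \res (\alpha \setminus F)$ and $\name{t}_{\gamma} = \name{e}_{\gamma}(p_i(\gamma)) \vee \name{e}_{\gamma}(c^{\gamma}_j)$. The resulting condition forces $p_i, p_j \in G$, which is impossible as $\xi_i < \xi_j$. \\

There are only $\aleph_1$ terms. So under CH, the $\Delta$-system lemma shows that among any $\aleph_2$ conditions there are two that agree on the intersection of their domains. Their union extends both. \qed

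\section{$\club^{\inf \geq a}$ with and without $\club^{\sup \geq 1}$}

In this section we prove Theorem \ref{main}. Assume $\diam$, and fix $\kappa$, $I$ and one of the three cases of the theorem. A single ladder system from $V$ will witness all the positive statements.

\begin{claim}
\label{diamond}
There are a ladder system $\bar{A}$ and finite sets $\mathcal{T}_{\delta}$ of tracks at $\delta$ with the following property. Suppose $l < \omega$ and $s = \langle (\xi_i, c^0_i, \dots, c^{l-1}_i) : i < \omega_1 \rangle$, where $i \leq \xi_i < \omega_1$ and each $c^j_i$ is a code with $\eta(c^j_i) \geq i$. Then there are $\delta$ and an increasing sequence $\langle i(n) : n < \omega \rangle$ such that $\alpha_{\delta, n} = \xi_{i(n)}$ for all $n$, and $\langle c^j_{i(n)} : n < \omega \rangle \in \mathcal{T}_{\delta}$ for all $j < l$.
\end{claim}

Proof of Claim \ref{diamond}: By $\diam$, fix $\langle s_{\delta} : \delta \in \Lim(\omega_1) \rangle$ such that every $s$ as above satisfies $s \res \delta = s_{\delta}$ for stationarily many $\delta$. Suppose $s_{\delta}$ is a sequence of tuples of a fixed length, and it has an $\omega$-subsequence whose first coordinates strictly increase to $\delta$ and whose other coordinates form tracks at $\delta$. Then use one such subsequence to define $A_{\delta}$ and $\mathcal{T}_{\delta}$. Otherwise let $A_{\delta}$ be any ladder and $\mathcal{T}_{\delta} = \emptyset$. \\

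Given $s$, choose an uncountable $U \subseteq \omega_1$ on which $i \mapsto \langle k(c^j_i) : j < l \rangle$ is constant. For club many $\delta$, $U \cap \delta$ is unbounded in $\delta$ and all ordinals occurring in the entries of $s \res \delta$ are below $\delta$. For these $\delta$, $s \res \delta$ has a subsequence of the required kind. Take one with $s \res \delta = s_{\delta}$. \qed \\

Let $\Theta$ consist of all numbers in $(0, 1] \setminus I$ and one further task: $\tup$ in case (1), $\tfin$ in case (2), and $\tst$ in case (3). The underlying set of $\bb{P}_{\kappa}$ does not depend on the iterands and has size $\kappa$. So we can list in advance as $\langle (\sigma_{\gamma}, \tau_{\gamma}) : \gamma < \kappa \rangle$, each one $\kappa$ times, all pairs $(\sigma, \tau)$ where $\tau \in \Theta$ and $\sigma$ is a set of at most $\aleph_1$ pairs $(\check{z}, p)$ with $z \in \omega_1 \times \omega_1$ and $p \in \bb{P}_{\kappa}$. If $\sigma_{\gamma}$ is a $\bb{P}_{\gamma}$-name and its value is the relation $\{(\delta, \xi) : \xi \in B_{\delta}\}$ of a ladder system, let $\bar{B}^{\gamma}$ be this ladder system. Otherwise let $\bar{B}^{\gamma} = \bar{A}$. This defines $\bb{P} = \bb{P}_{\kappa}$, using the sets $\mathcal{T}_{\delta}$ of Claim \ref{diamond}. By Lemma \ref{cardinals}, $\bb{P}$ preserves cofinalities.

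\begin{lem}
\label{negative}
$\bb{P}$ forces $2^{\aleph_0} = \kappa$, $\Inf \subseteq I$ and $\neg \club^1$. It forces $\neg \club^{\sup \geq 1}$ in case (1) and $\neg \stick$ in case (3).
\end{lem}

Proof of Lemma \ref{negative}: Let $X_{\gamma}$ be the set added at stage $\gamma$ as in Lemma \ref{kill}. It is uncountable in $V[G]$. Since $\cf(\kappa) > \aleph_1$ and $\bb{P}$ has the $\aleph_2$-c.c., every subset of $\omega_1 \times \omega_1$ in $V[G]$ has a name $\sigma$ as above that is a $\bb{P}_{\gamma}$-name for all large $\gamma < \kappa$. So every ladder system in $V[G]$ is treated with every task in $\Theta$, and every family of $\aleph_1$ subsets of $\omega_1$ lies in $V[G_{\gamma}]$ for all large $\gamma$. By Lemma \ref{kill}, the principle corresponding to each task in $\Theta$ fails in $V[G]$. Every $b \in (0, 1] \setminus I$ in $V[G]$ is at least as large as some number in $\Theta$, so $\Inf \subseteq I$. As $\club^1$ implies both $\club^{\sup \geq 1}$ and $\stick$, it fails in all three cases. \\

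Counting names gives $2^{\aleph_0} \leq \kappa$. For the other inequality, we show that a real is added between stages $\gamma$ and $\gamma + \omega$, for every $\gamma < \kappa$. Densely many $p$ have $[\gamma, \gamma + \omega) \subseteq \dom(p)$. For such a $p$, take $\xi < \omega_1$ above all ordinals occurring in the terms $p(\gamma + n)$. We claim that $p$ forces $\{n : \xi \in X_{\gamma + n}\} \notin V[G_{\gamma}]$. Given $q \geq p$ and a $\bb{P}_{\gamma}$-name $\name{y}$, pick $n$ with $q(\gamma + n) = p(\gamma + n)$. Extend $q \res \gamma$ to decide whether $n \in \name{y}$. Then decide $\xi \in X_{\gamma + n}$ in the opposite way, by joining $(\{\xi\}, 0)$ or $(\emptyset, \mu_{\xi})$ to the condition at $\gamma + n$. \qed

\begin{lem}
\label{guess}
Suppose $p \Vdash_{\bb{P}} \name{X} \in [\omega_1]^{\aleph_1}$. Then there are $\delta$, a finite $F \subseteq \kappa$ and tracks $\langle d^{\gamma}_n : n < \omega \rangle \in \mathcal{T}_{\delta}$ for $\gamma \in F$ such that the following holds, where $\name{D}_{\gamma} = \{n : \name{e}_{\gamma}(d^{\gamma}_n) \notin G(\gamma)\}$. If, for each $\gamma \in F$, $\name{t}_{\gamma}$ is a $\bb{P}_{\gamma}$-name for a member of $\name{\bb{Q}}_{\gamma}$ with support contained in $[\eta(d^{\gamma}_0), \delta)$, then some $q \geq p$ forces
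$$(\forall \gamma \in F)(\name{t}_{\gamma} \in G(\gamma)) \quad \text{and} \quad \{n : \alpha_{\delta, n} \notin \name{X}\} \subseteq \bigcup_{\gamma \in F} \name{D}_{\gamma}.$$
\end{lem}

Proof of Lemma \ref{guess}: Apply Lemma \ref{delta} to the sets $\mathcal{D}_i = \{q \geq p : (\exists \xi \geq i)(q \Vdash \xi \in \name{X})\}$ to get $F$, $h$, $p_i$ and $c^{\gamma}_i$. Let $p_i \Vdash \xi_i \in \name{X}$ where $\xi_i \geq i$. Fix $i_{\star} < \omega_1$ with $\zeta(c^{\gamma}_0) \leq i_{\star}$ for all $\gamma \in F$. Apply Claim \ref{diamond} to the sequence of tuples $(\xi_i, c^{\gamma}_i : \gamma \in F)$ with $i \geq i_{\star}$, reindexed by $\omega_1$. We get $\delta$ and $i_{\star} \leq i(0) < i(1) < \cdots$ such that $\alpha_{\delta, n} = \xi_{i(n)}$ and the codes $d^{\gamma}_n = c^{\gamma}_{i(n)}$ form tracks in $\mathcal{T}_{\delta}$. \\

Given the names $\name{t}_{\gamma}$, apply Claim \ref{amalg} to $r = \bigcup_n p_{i(n)} \res (\kappa \setminus F)$ and the names $\name{e}_{\gamma}(p_0(\gamma)) \vee \name{t}_{\gamma}$. The resulting condition $q$ forces $p_0 \in G$, so by extending it we may assume $q \geq p$. It also forces $\name{t}_{\gamma}, \name{e}_{\gamma}(h(\gamma)) \in G(\gamma)$ for $\gamma \in F$. Let $G \ni q$ be generic and $n \notin \bigcup_{\gamma \in F} D_{\gamma}$. Then $e_{\gamma}(p_{i(n)}(\gamma)) = e_{\gamma}(h(\gamma)) \vee e_{\gamma}(d^{\gamma}_n) \in G(\gamma)$ for all $\gamma \in F$. So $p_{i(n)} \in G$ and $\alpha_{\delta, n} \in X$. \qed \\

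Proof of Theorem \ref{main}: By Lemma \ref{negative}, only the positive statements remain. Suppose $p \Vdash \name{X} \in [\omega_1]^{\aleph_1}$, and take $\delta$, $F$ and $\name{D}_{\gamma}$ from Lemma \ref{guess}. Fix $a \in I \cup \{0\}$ and $\e > 0$ in $V$. \\

Let $F_0 = \{\gamma_j : j < l\}$ be the set of $\gamma \in F$ for which $\tau_{\gamma}$ is a number. All these numbers exceed $a$. If $F_0 \neq \emptyset$, choose a rational $\rho$ with $1 - \min_{j < l} \tau_{\gamma_j} < \rho < 1 - a$. If $F_0 = \emptyset$, let $\rho = 0$. In case (1) we have $a < 1$, so we can choose an integer $L \geq 1$ such that $\theta = |F|/L < \min(\e, 1 - a - \rho)$. In cases (2) and (3), let $\theta = 0$. \\

Now choose $\name{t}_{\gamma}$ by applying Lemma \ref{join} in $V^{\bb{P}_{\gamma}}$ to $\langle d^{\gamma}_n : n < \omega \rangle$. For $\gamma = \gamma_j$, use clause (1) with $\rho$ and $T_{j, l}$. For $\gamma \in F \setminus F_0$, use clause (3) with $L$ if $\tau_{\gamma} = \tup$, and clause (2) otherwise. Let $q \geq p$ be as in Lemma \ref{guess}. By Lemma \ref{union}, $q$ forces that $\bigcup_{\gamma \in F_0} \name{D}_{\gamma}$ has upper density at most $\rho$ and lower density $0$. It also forces that $\bigcup_{\gamma \in F \setminus F_0} \name{D}_{\gamma}$ has upper density at most $\theta$. Hence
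$$q \Vdash \ld_{A_{\delta}}(\name{X}) \geq 1 - \rho - \theta \geq a \ \text{ and } \ \ud_{A_{\delta}}(\name{X}) \geq 1 - \theta.$$
Since $I \cap V$ is cofinal in $I$, it follows that $\Inf = I$ in $V[G]$. In case (1), $\theta < \e$, so $\Sup = (0, 1)$. In cases (2) and (3), $\theta = 0$, so $\Sup = (0, 1]$. \\

It remains to prove $\stick$ in case (2). With $p$, $\name{X}$, $\delta$ and $F$ as above, list $F$ as $\beta_0 < \dots < \beta_{m-1}$ and put $\name{Z}_0 = \omega$. For $j < m$, apply Lemma \ref{join}(4) in $V^{\bb{P}_{\beta_j}}$ to $\name{Z}_j$. This gives $\bb{P}_{\beta_j}$-names for a condition $\name{t}_{\beta_j}$ and a progression $\name{Z}_{j+1} \subseteq \name{Z}_j$. By Lemma \ref{guess}, some $q \geq p$ forces $\{\alpha_{\delta, n} : n \in \name{Z}_m\} \subseteq \name{X}$. So the $\aleph_1$ sets $\{\alpha_{\delta, n} : n \in Z\}$, where $\delta \in \Lim(\omega_1)$ and $Z$ is a progression, witness $\stick$ in $V[G]$. \qed

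\section{On $\club^{\sup > 1-}$}

We turn to Theorem \ref{zfcthm}. One direction is trivial. For the other, by Fact \ref{ks}(2), we may fix a witness $\bar{A}$ for $\club^{\sup \geq 3/4}$. As in \cite[Lemma 7.3]{KS}, the density can be raised to any fixed $1 - \e$ by restricting the ladders to a suitable uncountable set. To do this for all $\e$ with one ladder system, we first find infinitely many widely separated parts of $\bar{A}$, each of which still guesses. \\

Let $\Omega = \Lim(\omega_1) \times \omega$ and $H_{\delta, k} = \{\alpha_{\delta, n} : 2^k \leq n < 2^{k+1}\}$. Say that $X$ wins $(\delta, k)$ if $|X \cap H_{\delta, k}| > 2^{k-1}$. Say that $W \subseteq \Omega$ catches an uncountable $Y \subseteq \omega_1$ if for every uncountable $X \subseteq Y$ there is $\delta$ such that $X$ wins infinitely many pairs $(\delta, k) \in W$. \\

If $X$ wins $(\delta, k)$ for only finitely many $k$, then for $0 \leq x \leq 2^k$, at most $2^{k-1} + \min(x, 2^{k-1}) + O(1)$ of the first $2^k + x$ members of $A_{\delta}$ are in $X$. So $\ud_{A_{\delta}}(X) \leq 2/3$. It follows that $\Omega$ catches $\omega_1$.

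\begin{lem}
\label{separate}
There are $W_m \subseteq \Omega$ for $m < \omega$ such that
\begin{itemize}
\item[(a)] each $W_m$ catches some uncountable set and
\item[(b)] if $(\delta, k) \in W_m$, $(\delta, k') \in W_{m'}$ and $(m, k) \neq (m', k')$, then $|k - k'| > \max(m, m')$.
\end{itemize}
\end{lem}

Proof of Lemma \ref{separate}: Partition $\omega_1$ into uncountable sets $P_{\xi}$, $\xi < \omega_1$. Let $Z_{\xi}$ be the set of pairs won by $P_{\xi}$. These sets are pairwise disjoint. Let $\mathcal{I}_{\xi}$ be the family of subsets of $\Omega$ that catch no uncountable subset of $P_{\xi}$. Shrinking an uncountable set twice shows that $\mathcal{I}_{\xi}$ is closed under finite unions. So it is a proper ideal, and it contains $\Omega \setminus Z_{\xi}$. Choose an ultrafilter $\mathcal{U}_{\xi}$ on $\Omega$ disjoint from $\mathcal{I}_{\xi}$. Then $Z_{\xi} \in \mathcal{U}_{\xi}$. Put
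$$Z^m_{\eta} = \{(\delta, k) \in \Omega : (\exists k')(|k - k'| \leq m \wedge (\delta, k') \in Z_{\eta})\}, \qquad b_m(\xi) = \{\eta : Z^m_{\eta} \in \mathcal{U}_{\xi}\}.$$
Each pair lies in $Z^m_{\eta}$ for at most $2m + 1$ values of $\eta$. Hence $|b_m(\xi)| \leq 2m + 1$. \\

Let $\mathcal{V}$ be a uniform ultrafilter on $\omega_1$. For each $m$, at most $2m + 1$ ordinals $\eta$ satisfy $\{\xi : \eta \in b_m(\xi)\} \in \mathcal{V}$. Let $R$ be the countable set of $\eta$ that do so for some $m$. Recursively choose $\xi_m \notin R$ such that $\xi_j \notin b_m(\xi_m)$ for all $j < m$. This is possible since $\mathcal{V}$-almost every ordinal qualifies. Then
$$Z_{\xi_m} \setminus \bigcup_{j < m} Z^m_{\xi_j} \in \mathcal{U}_{\xi_m}.$$
Let $W_m \in \mathcal{U}_{\xi_m}$ be a subset of this set on which the second coordinate is constant modulo $m + 1$. Clause (a) holds as $W_m \notin \mathcal{I}_{\xi_m}$. Clause (b) holds for $m \neq m'$ by the removal of the sets $Z^m_{\xi_j}$, and for $m = m'$ by the congruence. \qed \\

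Proof of Theorem \ref{zfcthm}: Let $W_m$ be as in Lemma \ref{separate} and let $W_m$ catch $Y'_m$. For uncountable $X \subseteq Y'_m$, put
$$s_m(X) = \sup_{\delta} \ \limsup_{k : (\delta, k) \in W_m} \frac{|X \cap H_{\delta, k}|}{2^k},$$
where $\delta$ ranges over the ordinals for which there are infinitely many such $k$. Then $1/2 \leq s_m(X) \leq 1$. Choose an uncountable $Y_m \subseteq Y'_m$ that nearly minimizes $s_m$, so that $s_m(X) > s_m(Y_m) - 2^{-m}$ for all uncountable $X \subseteq Y_m$. Let $\pi_m : Y_m \to \omega_1$ be the order isomorphism. Note that $\pi_m(y) \leq y$. \\

The sets $W_m$ are pairwise disjoint. For $(\delta, k) \in W_m$, define
$$C_{\delta, k} = \{\pi_m(y) : y \in Y_m \cap H_{\delta, k} \text{ and } \pi_m(y) \geq \min(H_{\delta, k})\}.$$
For all other pairs, let $C_{\delta, k} = \emptyset$. So $C_{\delta, k} \subseteq [\min(H_{\delta, k}), \max(H_{\delta, k})]$ and $|C_{\delta, k}| \leq 2^k$. Put $C_{\delta} = \bigcup_k C_{\delta, k}$ if this is infinite, and $C_{\delta} = A_{\delta}$ otherwise. We check that the ladder system $\bar{C}$ witnesses $\club^{\sup > 1-}$. \\

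Let $X \in [\omega_1]^{\aleph_1}$ and $m \geq 2$. Choose an uncountable $X' \subseteq \pi_m^{-1}[X]$ such that $y < \pi_m(y')$ whenever $y < y'$ are in $X'$. By the choice of $Y_m$, there are $\delta$ and infinitely many $k$ such that $(\delta, k) \in W_m$ and
$$s_m(Y_m) - 2^{-m} < \frac{|X' \cap H_{\delta, k}|}{2^k} \leq \frac{|Y_m \cap H_{\delta, k}|}{2^k} < s_m(Y_m) + 2^{-m}.$$
Fix such a $k$. The map $\pi_m$ sends every member of $X' \cap H_{\delta, k}$, except possibly the least, into $C_{\delta, k} \cap X$. So $|C_{\delta, k} \cap X| \geq 2^{k-2} - 1$. In particular, $C_{\delta}$ is given by the first clause of its definition. Next, $|C_{\delta, k} \setminus X| \leq |(Y_m \setminus X') \cap H_{\delta, k}| \leq 2^{k - m + 1}$. Finally, by Lemma \ref{separate}(b), $C_{\delta, k'} = \emptyset$ for $k - m \leq k' < k$, so $|\bigcup_{k' < k} C_{\delta, k'}| \leq 2^{k - m}$. Thus the initial segment $\bigcup_{k' \leq k} C_{\delta, k'}$ of $C_{\delta}$ has at least $2^{k-2} - 1$ members in $X$ and at most $3 \cdot 2^{k - m}$ members outside $X$. Letting $k$ tend to infinity, we get $\ud_{C_{\delta}}(X) \geq 1 - 12 \cdot 2^{-m}$. \qed

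\section{The remaining cases}

An ideal $\mathcal{I}$ of countable sets, containing the finite sets, is a P-ideal if any countably many of its members are included modulo finite in a single member. We need the following theorem of Abraham and Todor\v{c}evi\'c.

\begin{fact}[\cite{AT}]
\label{pid}
It is consistent with CH that for every P-ideal $\mathcal{I}$ of countable subsets of $\omega_1$, there is an uncountable $X \subseteq \omega_1$ such that either $[X]^{\aleph_0} \subseteq \mathcal{I}$ or $[X]^{\aleph_0} \cap \mathcal{I} = \emptyset$.
\end{fact}

Proof of Theorem \ref{class}: The restrictions on $I$ and $J$ are necessary by Fact \ref{ks}(2) and Theorem \ref{stickthm}. Theorem \ref{main} realizes all cases with $J \neq \emptyset$, since $\stick$ fails in its first model by Theorem \ref{stickthm}. This leaves $I = J = \emptyset$, where $\club^1$ fails automatically and known models suffice. \\

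First add $\aleph_2$ random reals (compare \cite[Remark 7.2]{KS}). Any $\aleph_1$ subsets of $\omega_1$ of order type $\omega$ lie in the model generated by $\aleph_1$ of the coordinates. By the strong law of large numbers, $\omega_1$ fresh coordinates give an uncountable set that has density $1/2$ in each of them. So $\stick$ and $\club^{\sup \geq 3/4}$ fail, and $\Sup = \emptyset$ by Fact \ref{ks}(2). \\

Next take the model of Fact \ref{pid}, where CH gives $\stick$. We recall the standard argument that no ladder system guesses there. Given $\bar{A}$, let $\mathcal{I}$ consist of the countable sets that have finite intersection with every $A_{\delta}$. If $Y_n \in \mathcal{I}$ are subsets of an infinite $\gamma < \omega_1$ and $\langle \delta_j : j < \omega \rangle$ lists the limit ordinals $\leq \gamma$, then $\bigcup_n (Y_n \setminus \bigcup_{j \leq n} A_{\delta_j}) \in \mathcal{I}$. So $\mathcal{I}$ is a P-ideal. Every uncountable $X$ has an infinite subset in $\mathcal{I}$: If $\delta$ is the supremum of the first $\omega^2$ members of $X$, take a cofinal subset of $(X \cap \delta) \setminus A_{\delta}$ of order type $\omega$. So the first alternative of Fact \ref{pid} holds, and some uncountable set has finite intersection with every $A_{\delta}$. Hence $\Sup = \emptyset$. \qed

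\begin{cor}
\label{chcor}
The values of $(\Inf, \Sup)$ that are consistent with CH are exactly $(\emptyset, \emptyset)$, $(\emptyset, (0, 1])$ and $((0, 1], (0, 1])$.
\end{cor}

Proof of Corollary \ref{chcor}: Fact \ref{ks}(1) and Theorem \ref{stickthm} exclude all other values. The third value holds under $\diam$, and the first holds in the model of Fact \ref{pid}. Over the latter model, add a ladder system $\bar{C}$ by the finite support product, over all $\delta$, of the posets of finite increasing sequences from $\delta$. This forcing is ccc and preserves CH. It does not add $\diam$, because the ground model sets that a name for a $\diam$-sequence can guess would form a $\diam^-$-sequence, and $\diam^-$ implies $\diam$ (see \cite{Kun}). So $\Inf = \emptyset$ in the extension. By the ccc, for every $X \in [\omega_1]^{\aleph_1}$ in the extension there is $\delta$ such that $X \cap \delta$ is unbounded in $\delta$ and is added by the coordinates below $\delta$. By genericity, $\ud_{C_{\delta}}(X) = 1$. \qed \\

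In one case of Theorem \ref{class}, the only model we have given satisfies CH.

\begin{ques}
Is $\stick \wedge \Sup = \emptyset$ consistent with $2^{\aleph_0} > \aleph_1$?
\end{ques}

\end{document}
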